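\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\restrict}{\upharpoonright}

\begin{document}

\title{Entangled Suslin lines and trees from freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of Krueger's three theorems on entangledness in Suslin lines and trees.
One combinatorial lemma shows both that an $n$-free Suslin tree is $n$-entangled and that its
lexicographical order is weakly $n$-entangled.
A variant of Tennenbaum's forcing, whose conditions carry no specializing functions, adds an
$n$-free Suslin tree whose derived trees of dimension $n+1$ are special.
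\end{abstract}

\maketitle

The subject of this article is the connection between entangledness and the freeness of Suslin trees.
Entangled sets of reals go back to Abraham and Shelah \cite{AS}.
An uncountable linear order is $n$-entangled when, in every uncountable family of pairwise disjoint
increasing $n$-tuples, every pattern of coordinatewise inequalities occurs between two members.
Todorcevic \cite{chain} observed that a $3$-entangled linear order is separable, which rules out Suslin lines.
Krueger \cite{krueger} found a weakening of entangledness which a Suslin line can have, together with an
analogue for $\omega_1$-trees, and proved the following three theorems
(the definitions are given in Section 1).
\begin{enumerate}
\item[(A)] A normal Suslin tree is $n$-entangled iff it is $n$-free, and hence entangled iff it is free
\cite[Theorem 5.4]{krueger}.
\item[(B)] For each $1 \le n < \omega$, some $\omega_1$-Knaster forcing adds a normal $n$-entangled
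Suslin tree whose derived trees of dimension $n+1$ are special \cite[Theorem 4.4]{krueger}.
\item[(C)] Some $\omega_1$-Knaster forcing adds a weakly entangled Suslin line
\cite[Theorem 3.13]{krueger}.
\end{enumerate}

The original proof of (A) passes to generic extensions by derived trees, builds uncountable homogeneous
sets there by induction on $n$, and returns to the ground model by absoluteness.
Statements (B) and (C) are proved independently of (A) and of each other, by amalgamating
conditions so as to realize a given type.
Mart\'inez-Ranero and Polymeris \cite{oga} use the same method to strengthen (C) in dimension two,
and Carroy, Levine, and Notaro \cite{CLN} obtain a $2$-entangled Suslin line by a direct construction
from $\diamondsuit$.

We will prove all three theorems using two observations.
The first is that every type can be realized inside a single derived tree.
An uncountable subset of a Suslin tree is dense above some node, and one application of this
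standard fact to a derived tree lets us steer all $n$ coordinates at once.
This proves (A) without forcing, induction, or normality.
It also shows that the lexicographical order of a free tree is weakly entangled.
So for (B) and (C), the generic tree only has to be checked for freeness.

The second observation is that the specializing function in (B) need not be forced.
We build the tree on $\omega_1 \times \omega$, and for any $\alpha < \beta$ we allow $(\alpha,k)$ to lie
below $(\beta,k)$ for at most $n$ values of $k$.
An injective $(n+1)$-tuple is then specialized by its list of second coordinates.
The case $n = \omega$ of the same forcing gives (C).

Statements (A), (B), and (C) appear below as Theorems \ref{A}, \ref{B}, and \ref{C}.
Their proofs assume only the basics of forcing and the pressing down lemma.

\section{Background}

For a node $x$ of a tree $T$, we write $\h_T(x)$ for its height, $T_x$ for the \emph{cone}
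$\{ y : x \le_T y \}$, and $\pr_T(x,\alpha)$ for the node of height $\alpha \le \h_T(x)$ which is
less than or equal to $x$.
The order type of $\{ z : z \le_T x, y \}$ is denoted by $\Delta(x,y)$.
An \emph{$\omega_1$-tree} has height $\omega_1$ and countable levels, and it is \emph{Suslin} if its
chains and antichains are all countable.
A tree is \emph{special} if it is a union of countably many antichains.

Consider the following properties of an $\omega_1$-tree:
\begin{enumerate}
\item[(a)] above each node there are two incomparable nodes;
\item[(b)] each node has extensions on all higher levels;
\item[(c)] a node of limit height is determined by its predecessors.
\end{enumerate}
The tree is \emph{normal} if it has all three, and we call it \emph{almost normal} if it has (a) and (b).
An almost normal $\omega_1$-tree whose antichains are countable is Suslin, since nodes branching off an
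uncountable chain would yield an uncountable antichain.

\begin{lemma}\label{prune}
Let $T$ be a Suslin tree and $T' := \{ x \in T : T_x \text{ is uncountable} \}$.
Then $T'$ is downwards closed and almost normal, and $T \setminus T'$ is countable.
\end{lemma}

\begin{proof}
Clearly $T'$ is downwards closed.
The minimal nodes of $T \setminus T'$ form an antichain, so $T \setminus T'$ is a countable union of
countable cones.
Hence for $x \in T'$ the set $T_x \cap T'$ is uncountable.
It is therefore not a chain, and it has nodes of arbitrarily large height.
\end{proof}

Let $1 \le n < \omega$.
The entries of $n$-tuples $\vec a$ and $\vec a_\xi$ are written $a_i$ and $a_{\xi,i}$.
For $n$-tuples of nodes, of whatever heights, $\vec a \le \vec b$ means that $a_i \le_T b_i$ for all $i < n$.
The $n$-tuples whose entries have a common height form a tree $T^n$ under this order.
If $\vec c \in T^n$ is injective, its cone $T_{\vec c}$ in $T^n$ is a \emph{derived tree of dimension $n$}.
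All members of a derived tree are injective.

An $\omega_1$-tree is \emph{$n$-free} if its derived trees of dimension $n$ have no uncountable chains or
antichains, and \emph{free} if this holds for every $n$.
As level $0$ is countable, being $1$-free is the same as being Suslin.
For a Suslin tree, the requirement on chains is automatic.

Two tuples are \emph{disjoint} if they share no entry.
A \emph{type} is a function $g : n \to 2$.
A sequence $\langle \vec a_\xi : \xi < \omega_1 \rangle$ of $n$-tuples \emph{realizes} $g$ in an
order $<$ if there are $\xi < \beta$ such that, for each $i < n$,
$$
a_{\xi,i} < a_{\beta,i} \iff g(i) = 1.
$$

\begin{definition}[\cite{krueger}]
A sequence $\langle \vec a_\xi : \xi < \omega_1 \rangle$ of pairwise disjoint injective $n$-tuples from an
$\omega_1$-tree $T$ is \emph{admissible} if the ordinals $\Delta(a_{\xi,i},a_{\xi,j})$, for
$\xi < \omega_1$ and $i < j < n$, are bounded in $\omega_1$.
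We call $T$ \emph{$n$-entangled} if each admissible sequence of $n$-tuples realizes each type in $<_T$,
and \emph{entangled} if this holds for every $n$.\footnote{Pairwise disjointness is assumed in the
discussion leading to \cite[Definition 4.1]{krueger}, though it is not repeated in that definition.
Without it, a constant sequence would be a counterexample in every tree.}
\end{definition}

A \emph{Suslin line} is a linear order in which every family of pairwise disjoint nonempty open intervals is
countable, but no countable set meets all nonempty open intervals.

\begin{definition}[\cite{krueger}]
Let $2 \le n < \omega$.
A sequence $\langle \vec a_\xi : \xi < \omega_1 \rangle$ of pairwise disjoint increasing $n$-tuples from a
linear order $L$ is \emph{separated} by $c_0,\ldots,c_{n-2} \in L$ if
$a_{\xi,i} <_L c_i <_L a_{\xi,i+1}$ whenever $\xi < \omega_1$ and $i < n-1$.
We call an uncountable $L$ \emph{weakly $n$-entangled} if each separated sequence of $n$-tuples realizes each
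type in $<_L$, and \emph{weakly entangled} if this holds for every $n \ge 2$.
\end{definition}

\section{Freeness and entangledness}

The next lemma is the only place where we use freeness as a hypothesis.
It combines the reduction to a fixed derived tree from \cite[Lemma 4.3]{krueger} with the standard density
property of Suslin trees, a version of which is \cite[Lemma 5.1]{krueger}.
There the density property is applied to one coordinate at a time.
We apply it to the derived tree itself.

\begin{lemma}\label{key}
Let $T$ be an almost normal $n$-free Suslin tree, and let $\langle \vec a_\xi : \xi < \omega_1 \rangle$ be an
admissible sequence of $n$-tuples.
Then there is $\vec d \in T^n$ such that every $n$-tuple $\vec e \ge \vec d$ satisfies
$\vec e \le \vec a_\xi$ for uncountably many $\xi$.
\end{lemma}

\begin{proof}
The tuples are pairwise disjoint and the levels of $T$ are countable.
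So for any $\gamma < \omega_1$, all but countably many $\vec a_\xi$ have every entry of height at least
$\gamma$, and can be projected to level $\gamma$.
Fix $\gamma$ greater than all the ordinals $\Delta(a_{\xi,i},a_{\xi,j})$ with $i < j$.
Then these projections are injective, and uncountably many of them equal the same $\vec c \in T^n$.

Call a member of $T_{\vec c}$ \emph{small} if it is below $\vec a_\xi$ for only countably many $\xi$.
Let $A$ be maximal among antichains consisting of small tuples.
By $n$-freeness $A$ is countable, so we can fix a countable $\delta \ge \gamma$ greater than the heights of its
members.
Only countably many $\vec a_\xi$ lie above a member of $A$.
Hence there is some $\vec a_\eta \ge \vec c$ which lies above no member of $A$ and whose entries have height at
least $\delta$.
Let $\vec d$ be its projection to level $\delta$.

Consider $\vec e \ge \vec d$.
By extending its entries to a common height, we may assume that $\vec e \in T_{\vec c}$.
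If $\vec e$ were small, it would be comparable with some $\vec b \in A$.
Since $\vec b$ has height less than $\delta$, this would give $\vec b \le \vec d \le \vec a_\eta$, contrary to
the choice of $\eta$.
\end{proof}

\begin{thm}\label{A}
For $1 \le n < \omega$, a Suslin tree is $n$-entangled iff it is $n$-free.
An $\omega_1$-tree is entangled iff it is free.
\end{thm}

\begin{proof}
Let $T$ be Suslin.
If a derived tree $T_{\vec c}$ of dimension $n$ has an uncountable antichain, choose from it an
$\omega_1$-sequence of tuples with strictly increasing heights.
This sequence is admissible, with the height of $\vec c$ as a bound, and it does not realize the constant
type $1$.
So $n$-entangled implies $n$-free.

Conversely, let $T$ be $n$-free, and fix an admissible sequence $\langle \vec a_\xi : \xi < \omega_1 \rangle$
and a type $g$.
Passing to the tree $T'$ of Lemma \ref{prune} discards only countably many of the tuples, so we may assume
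that $T$ is almost normal.
Take $\vec d$ as in Lemma \ref{key}, and for each $i < n$ pick incomparable nodes $u_i$ and $v_i$ above $d_i$.
Choose $\xi$ with $\vec u \le \vec a_\xi$, and define
$$
e_i := \begin{cases} a_{\xi,i} & \text{if } g(i) = 1, \\ v_i & \text{if } g(i) = 0. \end{cases}
$$
Since $\vec e \ge \vec d$, there is $\beta > \xi$ with $\vec e \le \vec a_\beta$.
If $g(i) = 1$, then $a_{\xi,i} <_T a_{\beta,i}$, the inequality being strict by disjointness.
If $g(i) = 0$, then $a_{\xi,i}$ and $a_{\beta,i}$ extend $u_i$ and $v_i$ respectively, and so are incomparable.
Thus $g$ is realized.

For the second statement, it remains to note that free trees and entangled trees are both Suslin.
A free tree is $1$-free.
In a $1$-entangled tree, an uncountable antichain would omit the type $1$, and an uncountable chain listed in
increasing order would omit the type $0$.
\end{proof}

\section{Adding a Suslin tree}

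We now add $n$-free trees using the finite conditions of Tennenbaum \cite{tennenbaum}, presented as in
\cite[Section 2]{krueger}.
The new ingredient is clause (2) below.
For $x = (\alpha,k) \in \omega_1 \times \omega$, let $h(x) := \alpha$ and call $k$ the \emph{label} of $x$.

\begin{definition}\label{poset}
Let $1 \le n \le \omega$.
The poset $\p_n$ consists of the finite trees $p$ with nodes in $\omega_1 \times \omega$ such that:
\begin{enumerate}
\item if $x <_p y$, then $h(x) < h(y)$;
\item for all $\alpha < \alpha' < \omega_1$, at most $n$ many $k$ satisfy $(\alpha,k) <_p (\alpha',k)$.
\end{enumerate}
We set $q \le p$ if $p \subseteq q$ and the orders $<_p$ and $<_q$ agree on $p$.
\end{definition}

Clause (2) is vacuous when $n = \omega$.
We write $p \restrict \xi$ for the subtree $\{ x \in p : h(x) < \xi \}$.
It is convenient to describe conditions by naming the \emph{parent}, that is, the immediate predecessor, of
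each non-minimal node.
Any assignment of parents which decreases $h$ defines a finite tree satisfying (1), in which the predecessors of
a node are found by repeatedly taking parents.

Our amalgamation lemma adapts \cite[Lemma 2.8]{krueger}.
The point is that joining two conditions along at most $n$ chains cannot violate (2).

\begin{lemma}\label{glue}
Let $p, q \in \p_n$ and $\xi < \beta < \omega_1$, where $p \subseteq \beta \times \omega$ and
$p \restrict \xi = q \restrict \beta =: r$.
Let $m \le n$ be finite.
Suppose that $a_0,\ldots,a_{m-1}$ are in $p \setminus r$, that $b_0,\ldots,b_{m-1}$ are distinct minimal nodes of
$q \setminus r$, and that $a_i$ and $b_i$ have the same predecessors in $r$ for each $i < m$.
Then there is $s \le p, q$ such that $a_i <_s b_i$ for all $i < m$.
\end{lemma}

\begin{proof}
The trees $p$ and $q$ intersect in $r$, which is downwards closed in both.
Define $s$ on $p \cup q$ by making $a_i$ the parent of $b_i$ for each $i < m$, and leaving all other parents as
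they are in $p$ and $q$.
Since $h(a_i) < \beta \le h(b_i)$, this is a tree satisfying (1).
As $a_i$ and $b_i$ have the same predecessors in $r$, a node $y \ge_q b_i$ keeps its old predecessors and gains
exactly those $x \in p \setminus r$ with $x \le_p a_i$.
The predecessors of all other nodes are unchanged.
So $<_s$ agrees with $<_p$ on $p$ and with $<_q$ on $q$.

To check (2), fix $\alpha < \alpha'$.
Unless $\xi \le \alpha < \beta \le \alpha'$, the nodes of $s$ with first coordinate $\alpha$ or $\alpha'$ either
all lie in $p$ or all lie in $q$, and (2) is inherited.
In the remaining case, $(\alpha,k) <_s (\alpha',k)$ implies that $(\alpha,k) \le_p a_i$ for some $i < m$.
Each $a_i$ accounts for at most one $k$, so there are at most $m \le n$ such $k$.
\end{proof}

\begin{lemma}\label{thin}
For any sequence $\langle p_\xi : \xi < \omega_1 \rangle$ in $\p_n$, there are an uncountable
$X \subseteq \omega_1$ and a tree $r$ such that for all $\xi < \beta$ in $X$,
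$p_\xi \subseteq \beta \times \omega$ and $p_\xi \restrict \xi = p_\beta \restrict \beta = r$.
Consequently, $\p_n$ is $\omega_1$-Knaster.
\end{lemma}

\begin{proof}
For each limit ordinal $\xi$, the finite tree $p_\xi \restrict \xi$ is contained in $\gamma \times \omega$ for some
$\gamma < \xi$.
There are only countably many finite trees in each $\gamma \times \omega$.
So by pressing down, $p_\xi \restrict \xi$ has a constant value $r$ on a stationary set.
Let $X$ be the intersection of this set with the club of all $\beta$ such that
$p_\xi \subseteq \beta \times \omega$ for every $\xi < \beta$.
The conditions indexed by $X$ are pairwise compatible by Lemma \ref{glue} with $m = 0$.
\end{proof}

In particular, $\p_n$ preserves $\omega_1$.
Let $T$ be the union of the trees in a generic filter, and $\dot T$ a name for it.
Any finitely many nodes of $T$ lie in a single member of the filter, which orders them as $T$ does.
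Hence $T$ is a tree, and it satisfies both clauses of Definition \ref{poset}.

\begin{lemma}\label{normal}
The generic tree $T$ is a normal $\omega_1$-tree whose level $\alpha$ is $\{ \alpha \} \times \omega$, and each of
its nodes has infinitely many immediate successors.
\end{lemma}

\begin{proof}
A condition $p$ can be extended by a new node $z$ in any of the following ways.
In (ii) and (iii), $z$ has first coordinate $\alpha$ and a label not used in $p$.
\begin{enumerate}
\item[(i)] Add any $z \notin p$, incomparable with all other nodes.
\item[(ii)] Given $x \in p$ and $\alpha > h(x)$, add $z$ with parent $x$.
\item[(iii)] Given $x \in p$ and $\alpha < h(x)$ such that no predecessor of $x$ has first coordinate $\alpha$, let
$y \le_p x$ be least with $h(y) > \alpha$.
Make $z$ the parent of $y$, and give $z$ the former parent of $y$ if there was one.
\end{enumerate}
These operations keep the order on $p$ and create no comparable pair with equal labels, so they produce
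conditions.

We now argue by density.
By (i), the underlying set of $T$ is $\omega_1 \times \omega$.
By (iii), each $x$ has a predecessor with any given first coordinate less than $h(x)$, so $\h_T = h$.
By (ii), each node has infinitely many extensions on every higher level.
Finally, let $x \ne x'$ be nodes of $p$ with the same limit first coordinate $\delta$.
Apply (iii) to $x$ with an $\alpha < \delta$ greater than all first coordinates in $p \restrict \delta$.
Then $y = x$, so the new node is below $x$ and not below $x'$.
\end{proof}

\begin{proposition}\label{free}
The poset $\p_n$ forces that $\dot T$ is Suslin and is $m$-free for every finite $m$ with $1 \le m \le n$.
\end{proposition}

\begin{proof}
It is enough to show that derived trees of each such dimension $m$ have no uncountable antichain.
Indeed, the case $m = 1$ then shows that the normal tree $T$ has none, and so is Suslin.

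Suppose that $p$ contains the entries of an injective $m$-tuple $\vec c$ of height $\gamma$ and forces that
$\dot A$ is an uncountable antichain of $\dot T_{\vec c}$.
For each $\xi < \omega_1$, choose a tuple $\vec a_\xi$ of height at least $\xi$ and a condition $p_\xi \le p$ which
contains its entries and forces that $\vec a_\xi \in \dot A$.
Take $X$ and $r$ as in Lemma \ref{thin}, with $\min X > \gamma$.
Then each $c_i$ is in $r$, and for $\xi \in X$ each $a_{\xi,i}$ is in $p_\xi \setminus r$ and is above $c_i$.

As $r$ is finite, there are $\xi < \beta$ in $X$ such that for all $i < m$, the predecessors in $r$ of $a_{\xi,i}$
(in $p_\xi$) and of $a_{\beta,i}$ (in $p_\beta$) are the same.
Let $b_i$ be the least node of $p_\beta \setminus r$ with $b_i \le_{p_\beta} a_{\beta,i}$.
It has the same predecessors in $r$ as $a_{\beta,i}$.
The nodes $b_i$ are distinct, because they lie above the pairwise incomparable nodes $c_i$.
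Lemma \ref{glue} gives $s \le p_\xi, p_\beta$ with $a_{\xi,i} <_s b_i \le_s a_{\beta,i}$ for all $i < m$.
So $s$ forces that $\dot A$ has two distinct comparable members, a contradiction.
\end{proof}

\begin{thm}\label{B}
For $1 \le n < \omega$, the $\omega_1$-Knaster poset $\p_n$ adds a normal Suslin tree which is $n$-free and
$n$-entangled, and in which every derived tree of dimension $n+1$ is special.
\end{thm}

\begin{proof}
By Lemmas \ref{thin} and \ref{normal}, Proposition \ref{free}, and Theorem \ref{A}, only the last assertion
remains.
Assign to each injective tuple in $T^{n+1}$ its sequence of labels, a member of the countable set $\omega^{n+1}$.
The $n+1$ labels are distinct, since the entries are distinct nodes of one level.
If two distinct comparable tuples had the same sequence of labels, their two levels would violate clause (2) of
Definition \ref{poset}.
So the injective members of $T^{n+1}$ form a union of countably many antichains, and this set contains every
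derived tree of dimension $n+1$.
\end{proof}

An uncountable special tree has an uncountable antichain, so this tree is neither $(n+1)$-free nor
$(n+1)$-entangled.
That $n$-free trees need not be $(n+1)$-free was shown earlier by Scharfenberger-Fabian \cite{gido}.
Trees as in Theorem \ref{B} have also been built by recursion: from $\diamondsuit$ by Jensen and Johnsbr{\aa}ten
\cite{JJ} for $n = 1$ and by Mart\'inez-Ranero and Polymeris \cite{pfa} for all $n$, and from a proxy principle by
Brodsky, Rinot, and Yadai \cite{BRY}.

\section{Entangledness in Suslin lines}

Let $T$ be an almost normal Suslin tree in which each node has infinitely many immediate successors.
Order each level linearly in such a way that no node has a least immediate successor.
For instance, give each set of immediate successors the order type of the rationals, and arrange these disjoint
sets one after another.

Identify each node $x$ with the sequence $\langle \pr_T(x,\alpha) : \alpha \le \h_T(x) \rangle$.
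Compare two such sequences at their first difference, and put a sequence before its proper extensions.
The resulting linear order $S$ on $T$ is a \emph{lexicographical order} of $T$.
Every cone $T_x$ is convex in $S$, since it consists of the sequences with a given initial segment.
The following lemma is classical (see \cite{trees}).

\begin{lemma}\label{line}
The order $S$ is a dense Suslin line.
\end{lemma}

\begin{proof}
If $a <_S b$, then the open interval between $a$ and $b$ contains a cone $T_x$.
When $a <_T b$, take for $x$ an immediate successor of $a$ which precedes $\pr_T(b,\h_T(a)+1)$.
When $a$ and $b$ are incomparable, take any $x >_T a$.
So $S$ is dense.
Moreover, pairwise disjoint intervals contain cones whose roots form an antichain, so any family of such intervals
is countable.
Given a countable $D \subseteq T$, choose $x$ of greater height than every member of $D$.
Then $T_x$ is infinite, convex, and disjoint from $D$, so it contains a nonempty open interval which misses $D$.
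\end{proof}

\begin{proposition}\label{lex}
If $2 \le n < \omega$ and $T$ is $n$-free, then $S$ is weakly $n$-entangled.
\end{proposition}

\begin{proof}
Fix a type $g$ and a sequence $\langle \vec a_\xi : \xi < \omega_1 \rangle$ separated by $c_0,\ldots,c_{n-2}$.
For $i < j < n$ we have $a_{\xi,i} <_S c_i <_S a_{\xi,j}$.
So if $z \le_T a_{\xi,i}, a_{\xi,j}$, then $z \le_T c_i$ by the convexity of $T_z$.
Hence $\Delta(a_{\xi,i},a_{\xi,j}) \le \h_T(c_i)+1$, and the sequence is admissible.

Take $\vec d$ as in Lemma \ref{key}.
For each $i < n$ pick incomparable nodes $u_i$ and $v_i$ above $d_i$, named so that $u_i <_S v_i$ iff $g(i) = 1$.
Choose $\xi < \beta$ with $\vec u \le \vec a_\xi$ and $\vec v \le \vec a_\beta$.
The cones $T_{u_i}$ and $T_{v_i}$ are disjoint and convex, so $a_{\xi,i} <_S a_{\beta,i}$ iff $u_i <_S v_i$, that
is, iff $g(i) = 1$.
\end{proof}

\begin{thm}\label{C}
The $\omega_1$-Knaster poset $\p_\omega$ adds a dense Suslin line which is weakly entangled.
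\end{thm}

\begin{proof}
By Lemma \ref{normal} and Proposition \ref{free}, the generic tree is a normal free Suslin tree in which each node
has infinitely many immediate successors.
Apply Lemma \ref{line} and Proposition \ref{lex} to a lexicographical order of it.
\end{proof}

Genericity was used here only to supply a free tree, and any other free tree will do.

\begin{corollary}\label{any}
If there is a free Suslin tree, then there is a dense weakly entangled Suslin line.
\end{corollary}

\begin{proof}
By Lemma \ref{prune} we may assume that the tree is almost normal.
Then each node has an infinite antichain above it, and hence infinitely many extensions on all sufficiently high
levels.
Choose an increasing sequence $\langle \alpha_\xi : \xi < \omega_1 \rangle$ of countable ordinals such that each node
of height $\alpha_\xi$ has infinitely many extensions of height $\alpha_{\xi+1}$.
The union of these levels is an almost normal free Suslin tree to which Lemma \ref{line} and
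Proposition \ref{lex} apply.
\end{proof}

We close by noting that Jensen constructed a free Suslin tree from $\diamondsuit$ (see \cite{devlin}), so
$\diamondsuit$ yields a weakly entangled Suslin line.
A dense Suslin line which is weakly $2$-entangled is $2$-entangled \cite[Proposition 3.8]{krueger}.
Corollary \ref{any} therefore also gives another proof of the theorem of Carroy, Levine, and Notaro \cite{CLN}
mentioned in the introduction.

\end{document}
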